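# Milnor invariants of every length from the HOMFLYPT polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meilhan–Yasuhara and Kotorii–Yasuhara expressed the Milnor invariants of length at most $2k+2$ through the HOMFLYPT polynomials of band sums of a link, assuming that the invariants of length at most $k$ vanish. Length $2k+2$ required a correction term. Using the same knots, we give a linear formula for every link and every length $n\ge3$, with no vanishing hypothesis and no correction term. It follows from an exact integer formula in terms of the free cumulants of these polynomials. The exact formula also computes every Milnor invariant of every string link.

## 1. Introduction

The HOMFLYPT polynomial is normalized by $P(\text{unknot})=1$ and $t^{-1}P(L_+)-tP(L_-)=zP(L_0)$. For a knot $K$, the coefficient $P_0(K)$ of $z^0$ lies in $\mathbb Z[t^{\pm2}]$ and equals $1$ at $t=1$. We put
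$$u=t^2-1$$
and regard $\mathbb Z[t^{\pm2}]$ as a subring of $\mathbb Z[[u]]$.

Let $L$ be an ordered oriented link in $S^3$, and let $I=i_1\dots i_n$ be a sequence of distinct indices. Milnor's invariant $\bar\mu_L(I)$ [M] is defined modulo $\Delta_L(I)$. This modulus is the greatest common divisor of the invariants of the cyclic permutations of proper subsequences of $I$.

An *$I$-fusion disk* is an embedded oriented $2n$-gon meeting $L$ exactly in $n$ pairwise disjoint edges. In boundary order, these edges lie in $L_{i_1},\dots,L_{i_n}$, with the opposite orientation. For a subsequence $J<I$, possibly empty, $L_J$ is the knot obtained from the boundary of the disk by replacing its edge in $L_j$ by the rest of $L_j$, for each $j$ in $J$.

### Previous results

Put
$$S_L(I)=\frac{(-1)^{n-1}}{2^{n-1}(n-1)!}\sum_{J<I}(-1)^{|J|}\,\frac{d^{n-1}}{dt^{n-1}}\log P_0(L_J)\Big|_{t=1}.$$
Polyak [P1] treated length $3$. For greater lengths, suppose that the Milnor link-homotopy invariants of $L$ of length $\le k$ vanish.

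* Meilhan and Yasuhara [MY] proved $\bar\mu_L(I)\equiv S_L(I)\pmod{\Delta_L(I)}$ for $3\le n\le 2k+1$, and showed that this can fail for $n=2k+2$. (For odd $n$ we use the sign of [K], which notes a missing sign in [MY].)
* Kotorii and Yasuhara [KY] proved $\bar\mu_L(I)\equiv S_L(I)-\delta_L(I)$ for $n=2k+2$. Their correction term $\delta_L(I)$ is defined through the HOMFLYPT polynomials of auxiliary knots. They give a closed formula for $k=1$.

For string links, Kotorii [K] gave an integer formula in length $3$, and in length $n$ when the link-homotopy invariants of length $\le n-2$ vanish. Nosaka [N, Appendix A] records a string link version of [MY], also under a vanishing hypothesis. None of these results reaches length $5$ when two of the components involved have nonzero linking number.

### New results

**Theorem A.** *Let $L$ be any link, let $I$ be a sequence of $n\ge3$ distinct indices, and choose any $I$-fusion disk. Let $\sum_j f_ju^j$ be either of the series*
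$$\sum_{J<I}(-1)^{n-|J|}P_0(L_J),\qquad \sum_{J<I}(-1)^{n-|J|}\log P_0(L_J).$$
*Then $f_0,\dots,f_{n-1}$ are integers, and modulo $\Delta_L(I)$,*
$$f_0\equiv\dots\equiv f_{n-2}\equiv0,\qquad f_{n-1}\equiv-\bar\mu_L(I).$$
*In particular, with $q=t^2$,*
$$\bar\mu_L(I)\equiv\frac{(-1)^{n-1}}{(n-1)!}\sum_{J<I}(-1)^{|J|}\,\frac{d^{n-1}}{dq^{n-1}}P_0(L_J)\Big|_{q=1}\pmod{\Delta_L(I)}.$$

Theorem A also covers sequences with repeated indices. By [M, Theorem 7], such an invariant equals a non-repeating invariant of a link of zero-framed parallel copies, with the same indeterminacy (see [MY, §1]).

We next remove the indeterminacy. Delete the components not in $I$ and renumber so that $I=12\dots n$. We identify subsequences with subsets of $[n]=\{1,\dots,n\}$. The fusion disk cuts $L$ into a tangle $T$, which has integer Milnor invariants $\mu_T$ lifting those of $L$ (see §2).

Let $l_{ij}$ denote the linking numbers, and put
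$$m(J)=t^{-2\sum_{i<j,\ i,j\in J}l_{ij}}\,P_0(L_J).$$
Two disjoint subsets of $[n]$ *cross* if there are $a<b<c<d$ with $a,c$ in one and $b,d$ in the other. Let $NC(J)$ be the set of partitions of $J$ in which no two blocks cross. The *free cumulants* [Sp] of $m$ are the elements $\kappa(J)\in\mathbb Z[t^{\pm2}]$, for $J\neq\emptyset$, defined recursively by
$$m(J)=\sum_{\pi\in NC(J)}\ \prod_{B\in\pi}\kappa(B).\tag{1}$$

A *grouped tree* is a rooted plane tree in which the children of each vertex are divided into nonempty consecutive groups. Let $\mathcal T_n$ be the set of grouped trees with $n$ vertices. Label the root by $n$, and the other vertices by $1,\dots,n-1$ in preorder (depth first, left to right). A *cell* is the set of labels of one group together with the label of its parent.

**Theorem B.** *For every link with a $12\dots n$-fusion disk, $n\ge2$, the following hold.*

1. *$\kappa(J)$ is divisible by $u^{|J|-1}$. Write $\nu(J)\in\mathbb Z$ for its coefficient of $u^{|J|-1}$.*
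2. *There is an equality of integers*
$$\mu_T(12\dots n)=\sum_{\tau\in\mathcal T_n}\ \prod_{e\text{ a cell of }\tau}\bigl(-\nu(e)\bigr).$$
3. *$\Delta_L(I)=\gcd\{\nu(J):2\le|J|<n\}$, and $\bar\mu_L(I)\equiv-\nu([n])\pmod{\Delta_L(I)}$.*

For example, $\mu_T(12)=-\nu(12)$ and
$$\mu_T(123)=-\nu(123)+\nu(13)\nu(23)+\nu(13)\nu(12).$$

For a string link $\sigma$ and a sequence $I=i_1\dots i_n$, we construct in §6 an explicit tangle $T(\sigma,I)$ of the above kind. Put $\operatorname{Des}(I)=\{k:2\le k\le n-1,\ i_{k-1}>i_k\}$.

**Theorem C.** *For every string link $\sigma$ and every sequence $I$ of length $n\ge2$, with repetitions allowed,*
$$\mu_\sigma(I)=\sum_{R\subset\operatorname{Des}(I)}\mu_{T(\sigma,I)}([n]\setminus R).$$

Each term on the right is given by Theorem B(2). Thus every Milnor invariant of a string link is an explicit integer polynomial in the numbers $\nu$, which are computed from HOMFLYPT polynomials of knots and from linking numbers.

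Finally, we recover the earlier formulas and evaluate the correction term.

**Corollary D.** *Let $f_j$ be the coefficients of the logarithmic series in Theorem A. For every link,*
$$\bar\mu_L(I)\equiv S_L(I)+\varepsilon\pmod{\Delta_L(I)},\qquad \varepsilon=\sum_{1\le r\le (n-1)/2}4^{-r}\binom{n-1-r}{r}f_{n-1-r},$$
*and $\varepsilon\in\Delta_L(I)\,\mathbb Z[\tfrac12]$.*

*Suppose that the link-homotopy invariants of length $\le k$ vanish. Then $\varepsilon=0$ for $n\le2k+1$. For $n=2k+2$,*
$$\varepsilon=-\frac k2\sum_{\{M,M'\}}\bar\mu_L(M)\,\bar\mu_L(M'),$$
*where the sum runs over the partitions of $I$ into two crossing subsequences of length $k+1$.*

So $\delta_L(I)\equiv-\varepsilon$ arises from expanding in $t-1$ rather than $t^2-1$. It vanishes modulo $\Delta_L(I)$ whenever $k$ is even.

**Method.** We show that the free cumulants satisfy a quadratic skein relation, and we match it with a skein relation for one entry of a unitriangular representation of the tangle group. The group computation is modelled on Polyak's skein relation for Milnor invariants [P2]. Reading Magnus coefficients from unitriangular matrices is classical (cf. [D]). The inclusion–exclusion in §5 is an algebraic form of the use of weights in [MY].

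## 2. Conventions

### Arc diagrams

An *arc diagram* $T=(\alpha_1,\dots,\alpha_n)$ is a tangle diagram in a disk $D\subset S^2$ consisting of $n$ oriented arcs. The arc $\alpha_i$ runs from $a_i$ to $b_i$. The endpoints occur in the cyclic order $a_1,b_1,\dots,a_n,b_n$ for a chosen orientation of $\partial D$.

Keeping only the arcs indexed by $J$ gives an arc diagram $T_J$. A cyclic renumbering of an arc diagram is again an arc diagram.

Closing each $\alpha_i$ by the boundary arc between $a_i$ and $b_i$ gives a link $L$, for which the disk complementary to $D$ is a $12\dots n$-fusion disk. Every $n$-component link with such a disk arises in this way: take a diagram of the tangle in the ball complementary to a regular neighbourhood of the disk.

Let $K(T)$ be the knot diagram obtained by joining each $b_i$ to $a_{i+1}$ along $\partial D$, with indices read cyclically. Then $K(T_J)$ is a diagram of $L_J$.

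The cumulant $\kappa(J)$ depends only on $T_J$, and we write $\kappa(T)=\kappa([n])$. Crossing of subsets depends only on the cyclic order. Hence $\kappa(T)$ is invariant under cyclic renumbering.

### Groups and Milnor invariants

Let $G(T)$ be the Wirtinger group of $T$, that is, the fundamental group of the tangle exterior with base point above the diagram. Let $x_i$ be the Wirtinger generator at $a_i$.

For a subarc $\gamma$, let $\ell(\gamma)$ be the product of the elements $g^{\epsilon}$ over the undercrossings of $\gamma$, taken in order. Here $g$ is the generator of the overpassing strand and $\epsilon$ is the sign of the crossing. If $\gamma$ is an initial piece of $\alpha_i$, the generator at its end is $\ell(\gamma)^{-1}x_i\ell(\gamma)$. Put $\lambda_i=\ell(\alpha_i)$. This is the preferred longitude up to a power of $x_i$.

The tangle exterior has $H_2=0$, and its $H_1$ is free on the $x_i$. By Stallings' theorem [St], the map from the free group on the $x_i$ to $G(T)$ is an isomorphism on all lower central series quotients. We use two consequences.

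* There is a Magnus expansion $G(T)\to\mathbb Z\langle\langle X_1,\dots,X_n\rangle\rangle^\times$ with $x_i\mapsto1+X_i$. We write $\langle g,w\rangle$ for the coefficient of the monomial $w$ in the expansion of $g$.
* For any strictly upper triangular integer matrices $Z_i$, there is a unique unitriangular representation of $G(T)$ with $x_i\mapsto1+Z_i$. It is obtained by substituting $Z_i$ for $X_i$ in the Magnus expansion.

The same statements hold for string links. Deleting $\alpha_i$ corresponds to killing $x_i$ and setting $X_i=0$.

For distinct indices define
$$\mu_T(j_1\dots j_sk)=\langle\lambda_k,X_{j_1}\cdots X_{j_s}\rangle .$$
The elements $x_i$ and $\lambda_i$ map to meridians and corresponding longitudes of $L$. So, by Milnor's definition, $\Delta_L(I)$ may be computed from the integers $\mu_T$, and $\bar\mu_L(I)$ is the class of $\mu_T(I)$.

## 3. A skein relation for free cumulants

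For a knot diagram $K$ of writhe $w(K)$, put $W(K)=t^{-w(K)}P_0(K)$. By [LM, Proposition 22], the coefficient of $z^{-1}$ in the HOMFLYPT polynomial of a two-component link $K'\cup K''$ with linking number $l$ is
$$t^{2l}(t^{-1}-t)P_0(K')P_0(K'').$$
Suppose that $K_\pm$ differ at one crossing, whose smoothing is $K'\cup K''$. Then $w(K_\pm)=w(K')+w(K'')+2l\pm1$. The coefficient of $z^0$ in the HOMFLYPT relation therefore gives
$$W(K_+)-W(K_-)=(t^{-1}-t)\,W(K')\,W(K'').\tag{2}$$

Let $w_j$ be the sum of the signs of the self-crossings of $\alpha_j$, and put $\hat\kappa(J)=t^{-\sum_{j\in J}w_j}\kappa(J)$. Then (1) becomes
$$W(K(T_J))=\sum_{\pi\in NC(J)}\prod_{B\in\pi}\hat\kappa(B).\tag{3}$$

Now let $T_+$ and $T_-$ differ only at a crossing between $\alpha_k$ and $\alpha_n$, where $k<n$. The crossing is positive in $T_+$ and negative in $T_-$. It cuts these arcs as $\alpha_k=\alpha_k'\alpha_k''$ and $\alpha_n=\alpha_n'\alpha_n''$. After smoothing it, we obtain two arc diagrams
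$$T'=(\alpha_1,\dots,\alpha_{k-1},\ \alpha_k'\alpha_n''),\qquad T''=(\alpha_{k+1},\dots,\alpha_{n-1},\ \alpha_n'\alpha_k'').$$
We index their arcs by $[1,k]$ and $[k+1,n]$ respectively.

**Lemma 1.** $\ \hat\kappa(T_+)-\hat\kappa(T_-)=(t^{-1}-t)\,\hat\kappa(T')\,\hat\kappa(T'')$.

*Proof.* We use induction on $n\ge2$. Smoothing the crossing in $K(T_\pm)$ gives a link with components $K(T')$ and $K(T'')$. Apply (2), and expand both sides by (3).

On the left, a partition in which $k$ and $n$ lie in different blocks contributes equally to $T_+$ and $T_-$, so it cancels.

Suppose that $k$ and $n$ lie in the same block $B$. Every other block then lies in $[1,k-1]$ or in $[k+1,n-1]$. Restriction gives a bijection from these partitions to $NC([1,k])\times NC([k+1,n])$. Its inverse merges the block of $k$ with the block of $n$.

Under this bijection the blocks other than $B$ contribute the same factors to both sides. The remaining factors are
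$$\hat\kappa_{T_+}(B)-\hat\kappa_{T_-}(B)\quad\text{and}\quad(t^{-1}-t)\,\hat\kappa_{T'}(B\cap[1,k])\,\hat\kappa_{T''}(B\cap[k+1,n]).$$
For $B\ne[n]$, a case that does not occur when $n=2$, they agree by the induction hypothesis applied to $(T_\pm)_B$. Hence they also agree for $B=[n]$. ∎

**Lemma 2.** *If $n\ge2$ and $\alpha_n$ passes over the other arcs at all of its crossings with them, then $\kappa(T)=0$.*

*Proof.* All $l_{jn}$ vanish. For $J\subset[n-1]$, the knot $L_{J\cup\{n\}}$ is the connected sum of $L_J$ and $L_{\{n\}}$. Thus $m(J\cup\{n\})=m(J)\,m(\{n\})$.

In (1), this is exactly the contribution of the partitions in which $\{n\}$ is a block. So the other terms sum to zero. Induction on $|J|$ gives $\kappa(J\cup\{n\})=0$ for all $J\ne\emptyset$. ∎

**Proof of Theorem B(1).** We show by induction on $n$ that $u^{n-1}$ divides $\kappa(T)$. For $n=1$ this is trivial, and the leading coefficient is $\nu(T)=P_0(L_1)|_{t=1}=1$.

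For $n\ge2$, change crossings until $\alpha_n$ lies over the other arcs. Since $t^{-1}-t=-t^{-1}u$, Lemma 1 and the induction hypothesis show that each change alters $\hat\kappa$ by a multiple of
$$u\cdot u^{k-1}\cdot u^{n-k-1}=u^{n-1}.$$
By Lemma 2 the final value is $0$. As $\kappa$ and $\hat\kappa$ differ by a power of $t$, the claim follows. ∎

Write $\nu(T)=\nu([n])$. Dividing Lemma 1 by $u^{n-1}$ and setting $t=1$ gives
$$\nu(T_+)-\nu(T_-)=-\nu(T')\,\nu(T'').\tag{4}$$

## 4. From cumulants to Milnor invariants

Let $E_{ij}$ be the $n\times n$ matrix units. Define a unitriangular representation $\rho_T$ of $G(T)$ by $\rho_T(x_n)=1$ and
$$\rho_T(x_k)=1+Z_k,\qquad Z_k=\sum_{j=k+1}^n\nu([k,j-1])\,E_{kj}\qquad(k<n).$$
It factors through $G(T_{[n-1]})$, and the matrices $Z_k$ depend only on $T_{[n-1]}$.

The matrix $Z_k$ is supported in row $k$, to the right of the diagonal. Hence $Z_k^2=0$, and for $p<r$,
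$$\rho_T(g)_{p,r}=\sum_{p=j_1<\dots<j_s<j_{s+1}=r}\langle g,X_{j_1}\cdots X_{j_s}\rangle\prod_{h=1}^s\nu([j_h,j_{h+1}-1]).\tag{5}$$

**Proposition 3.** *For every arc diagram $T$ with $n$ arcs, $\ \rho_T(\lambda_n^{-1})_{1,n}=\nu(T)$.*

*Proof.* We use induction on $n$. For $n=1$ both sides equal $1$. Let $n\ge2$ and write $\rho=\rho_T$. We use the induction hypothesis in the following form.

> $(*)$ Let $1\le p\le r\le n$ with $(p,r)\ne(1,n)$. Let $\gamma$ be composed of pieces of arcs $\alpha_i$ with $i\notin[p,r-1]$, and suppose that $V=(\alpha_p,\dots,\alpha_{r-1},\gamma)$ is an arc diagram. Let $\ell(\gamma)$ be the product of the words of these pieces. Then $\rho(\ell(\gamma)^{-1})_{p,r}=\nu(V)$.

For $p=r$ both sides of $(*)$ equal $1$. For $p<r$, formula (5) shows that the entry depends on $\ell(\gamma)$ only through its image in $G(T_{[p,r-1]})$. The last longitude of $V$ has the same image. Comparing with (5) for $V$, the entry is the top right entry of $\rho_V$ evaluated on the inverse of that longitude. Since $V$ has fewer than $n$ arcs, $(*)$ follows.

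*Step 1.* For $k<j\le n$, apply $(*)$ to $(\alpha_{k+1},\dots,\alpha_{j-1},\alpha_k)$. This is a cyclic renumbering of $T_{[k,j-1]}$, so
$$\rho(\lambda_k^{-1})_{k+1,j}=\nu([k,j-1]).$$
Equivalently,
$$Z_k=E_{k,k+1}\,\rho(\lambda_k)^{-1}.\tag{6}$$

*Step 2.* Let $T_\pm$ be as in §3. Their representations come from one and the same representation of $G(T_{[n-1]})$. Let $A',A'',C',C''$ be the images of
$$\ell(\alpha_k'),\quad\ell(\alpha_k''),\quad\ell(\alpha_n'),\quad\ell(\alpha_n''),$$
where the distinguished crossing is omitted. These matrices are the same for $T_+$ and $T_-$. Since $\rho$ kills the meridians of $\alpha_n$, we have $\rho(\lambda_k)=A'A''$ in both diagrams.

The generator of $\alpha_k$ at the crossing has image $1+Y$, where $Y^2=0$ and, by (6),
$$Y=(A')^{-1}Z_kA'=(A')^{-1}E_{k,k+1}(A'')^{-1}.$$
The values of $\rho(\lambda_n)$ for $T_+$ and $T_-$ are, respectively,

* $C'(1+Y)C''$ and $C'C''$, if $\alpha_n$ passes under in $T_+$;
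* $C'C''$ and $C'(1-Y)C''$, if $\alpha_n$ passes under in $T_-$.

In both cases
$$\rho(\lambda_n^{-1})\big|_{T_+}-\rho(\lambda_n^{-1})\big|_{T_-}=-(C'')^{-1}Y(C')^{-1}=-(A'C'')^{-1}E_{k,k+1}(C'A'')^{-1}.$$
By $(*)$, the $(1,n)$ entry of this matrix is
$$-\bigl((A'C'')^{-1}\bigr)_{1,k}\,\bigl((C'A'')^{-1}\bigr)_{k+1,n}=-\nu(T')\,\nu(T'').$$

*Step 3.* By Step 2 and (4), the difference $\rho_T(\lambda_n^{-1})_{1,n}-\nu(T)$ is unchanged by crossing changes between $\alpha_n$ and the other arcs. When $\alpha_n$ lies over the other arcs, we have $\rho_T(\lambda_n)=1$, and $\nu(T)=0$ by Lemma 2. So the difference is zero. ∎

**Proof of Theorem B(2).** We invert the relation of Proposition 3. Rename the index $n$ as $0$, which preserves the cyclic order.

Let $\mathcal A$ be the quotient of $\mathbb Z\langle X_1,\dots,X_{n-1}\rangle$ by the relations $X_iX_j=0$ for $i\ge j$. It has a basis of increasing monomials $X_J$, for $J\subset[n-1]$. For $0\le k\le n-1$ put
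$$\Lambda_k=\sum_{J\subset[k+1,n-1]}\langle\lambda_k,X_J\rangle X_J,\qquad N_k=\sum_{J\subset[k+1,n-1]}\nu(J\cup\{k\})X_J .$$
Both have constant term $1$. The element $\Lambda_k$ is the image of the Magnus expansion of $\lambda_k$ under a ring homomorphism. So $\Lambda_k^{-1}$ has coefficients $\langle\lambda_k^{-1},X_J\rangle$ for $J\subset[k+1,n-1]$.

The assignment $\psi(X_j)=X_jN_j$ respects the relations of $\mathcal A$. It defines an automorphism, because $\psi(X_J)$ equals $X_J$ plus terms of higher degree.

For $\emptyset\ne J\subset[k+1,n-1]$, the coefficient of $X_J$ in $\psi(\Lambda_k^{-1})$ is
$$\sum\langle\lambda_k^{-1},X_{\min J_1}\cdots X_{\min J_s}\rangle\,\nu(J_1)\cdots\nu(J_s).$$
The sum runs over all ways to cut $J$ into consecutive nonempty pieces $J_1,\dots,J_s$. Apply (5) and Proposition 3 to the arc diagram formed by the $\alpha_j$ with $j\in J$, followed by $\alpha_k$. They show that this sum equals $\nu(J\cup\{k\})$. Hence
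$$\psi(\Lambda_k)=N_k^{-1}.$$

It follows that $\psi(X_j\Lambda_j)=X_j$, that is, $\psi^{-1}(X_j)=X_j\Lambda_j$. Therefore
$$\Lambda_k=\bigl(\psi^{-1}(N_k)\bigr)^{-1}=\sum_{s\ge0}\Biggl(\ \sum_{\emptyset\ne C\subset[k+1,n-1]}\bigl(-\nu(C\cup\{k\})\bigr)\prod_{j\in C}X_j\Lambda_j\Biggr)^{s},\tag{7}$$
where each product over $C$ is taken in increasing order.

Expand $\Lambda_0$ by repeated use of (7). This terminates, since the right side involves only $\Lambda_j$ with $j>k$. Choosing a term in (7) means choosing an ordered list of groups $C$ of children of $k$. Each group has weight $-\nu(C\cup\{k\})$, and the same kind of choice is then made for every child.

The terms of the full expansion are thus labelled grouped trees. The monomial of a tree lists its non-root vertices in preorder. Each tree in $\mathcal T_n$ has exactly one labelling with monomial $X_1\cdots X_{n-1}$, and in this labelling each child exceeds its parent, as (7) requires. Taking the coefficient of $X_1\cdots X_{n-1}$ gives the formula. ∎

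**Proof of Theorem B(3).** Exactly one tree in $\mathcal T_n$ has $[n]$ as a cell, and it has no other cell. Every cell of every other tree is a proper subset with at least two elements.

Let $J'$ be a cyclic permutation of a subsequence $J$ with $|J|\ge2$. Apply part (2) to the corresponding cyclic renumbering of $T_J$. It gives
$$\mu_T(J')\equiv-\nu(J)\pmod{\gcd\{\nu(B):B\subsetneq J,\ |B|\ge2\}}.$$
By induction on $r$, the numbers $\mu_T(J')$ with $2\le|J|\le r$ generate the same ideal as the numbers $\nu(J)$ with $2\le|J|\le r$. The case $r=n-1$ gives the formula for $\Delta_L(I)$. The displayed congruence for $J=[n]$ then gives the formula for $\bar\mu_L(I)$. ∎

## 5. Proofs of Theorem A and Corollary D

Assume that $I=12\dots n$ with $n\ge3$, and write $\Delta=\Delta_L(I)$.

Introduce a commuting variable $y_B$ with *support* $B$ for each nonempty $B\subset[n]$. Introduce also a variable $e_{ij}$ with support $\{i,j\}$ for each $i<j$. We evaluate these variables in $u\mathbb Z[[u]]$ by
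$$y_{\{i\}}=\kappa(\{i\})-1,\qquad y_B=\kappa(B)\quad(|B|\ge2),\qquad e_{ij}=(1+u)^{l_{ij}}-1.$$

Let $\Phi_J=\sum_{\mathcal F}\prod_{B\in\mathcal F}y_B$. Here $\mathcal F$ runs over all families, possibly empty, of pairwise disjoint and pairwise non-crossing nonempty subsets of $J$. A singleton crosses nothing, so (1) shows that $\Phi_J$ evaluates to $m(J)$. Hence
$$\Psi_J=\Phi_J\prod_{i<j,\ i,j\in J}(1+e_{ij})$$
evaluates to $P_0(L_J)$. The polynomials $\Phi_J$ and $\Psi_J$ are obtained from $\Phi_{[n]}$ and $\Psi_{[n]}$ by setting to zero the variables whose support is not contained in $J$.

Call a monomial *covering* if the supports of its variables have union $[n]$.

**Lemma 4.** *Let $\Theta$ be an integer power series in these variables. Suppose that all its monomials are covering and that the coefficient of $y_{[n]}$ is $1$. Then the value of $\Theta$ is congruent to $-\bar\mu_L(I)\,u^{n-1}$ modulo the ideal $(\Delta,u^n)$ of $\mathbb Z[[u]]$.*

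*Proof.* Every variable with support $B\ne[n]$ has its value in $(\Delta,u^{|B|})$. This is clear for singletons. For $y_B$ with $|B|\ge2$, it follows from Theorem B(1) and B(3). For $e_{ij}$, it holds because $\Delta$ divides $l_{ij}$.

Hence a covering monomial that does not contain $y_{[n]}$ has its value in $(\Delta,u^n)$. A monomial that is a proper multiple of $y_{[n]}$ has its value in $(u^n)$. Finally, $y_{[n]}\equiv\nu([n])u^{n-1}\equiv-\bar\mu_L(I)u^{n-1}$ by Theorem B. ∎

**Proof of Theorem A.** By inclusion–exclusion, $\sum_J(-1)^{n-|J|}\Psi_J$ is the sum of the covering terms of $\Psi_{[n]}$. Lemma 4 proves the theorem for the first series.

For the second series, put
$$\mathcal Q=\prod_{J\subset[n]}\Phi_J^{(-1)^{n-|J|}},$$
an integer power series in the $y_B$, and let $Q$ be its value. Since $n\ge3$, we have $\sum_{J\supset\{i,j\}}(-1)^{n-|J|}=0$ for all $i<j$. So the linking number factors cancel, and the second series equals $\log Q$.

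Fix $i$, and set to zero all variables whose support contains $i$. Then $\Phi_{J\cup\{i\}}=\Phi_J$ for all $J$, so $\mathcal Q$ becomes $1$. Thus every monomial of $\mathcal Q-1$ is covering. The coefficient of $y_{[n]}$ is $1$, so Lemma 4 applies to $\mathcal Q-1$.

The value of $y_B$ has order at least $\max(1,|B|-1)\ge|B|/2$ in $u$. So $Q-1$ has order at least $n/2$, and
$$\log Q\equiv Q-1\pmod{u^n\mathbb Q[[u]]}.\tag{8}$$
This proves the theorem for the second series. ∎

**Proof of Corollary D.** Put $v=2(t-1)$, so that $u=v+v^2/4$. By definition, $-S_L(I)$ is the coefficient of $v^{n-1}$ in $\sum_jf_ju^j$. That coefficient is $f_{n-1}+\varepsilon$. The first two assertions now follow from Theorem A.

Suppose that the link-homotopy invariants of length $\le k$ vanish. Theorem B(3), applied to subdiagrams, gives $\nu(B)=0$ for $2\le|B|\le k$ and $\nu(M)=-\bar\mu_L(M)$ for $|M|=k+1$.

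Call $y_B$ *large* if $|B|>k$. A large variable has order at least $|B|-1\ge k$. Any other $y_B$ has order at least $|B|$. So a covering monomial of $\mathcal Q$ with $s$ large factors has order at least $\max(n-s,\,sk)$.

If $n\le2k+1$, this bound is at least $n-1$. By (8), $f_j=0$ for $j\le n-2$, and so $\varepsilon=0$.

If $n=2k+2$, the order is at least $2k$. Equality is possible only for monomials $y_My_{M'}$, where $M$ and $M'$ are complementary sets of size $k+1$. When all other variables are set to zero,
$$\mathcal Q=\frac{\Phi_{[n]}}{(1+y_M)(1+y_{M'})}.$$
The numerator is $1+y_M+y_{M'}$ if $M$ and $M'$ cross, and it equals the denominator otherwise. So the coefficient of $y_My_{M'}$ is $-1$ if they cross and $0$ if they do not.

By (8), $f_j=0$ for $j<2k$, and $f_{2k}=-\sum\bar\mu_L(M)\bar\mu_L(M')$, summed over the crossing pairs. Thus $\varepsilon=\frac{2k}{4}f_{2k}$ has the stated value. ∎

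**Examples.**

1. Let $n=3$. We have $P_0=1-c_2u^2+O(u^3)$, where $c_2$ is the second Conway coefficient. From (1),
$$\nu(123)=\sum_J(-1)^{|J|}c_2(L_J)+l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23}.$$
Theorem B gives $\mu_T(123)=-\sum_J(-1)^{|J|}c_2(L_J)-l_{12}l_{23}$. This agrees with the formula of [K] for the sequence $123$.

2. In [KY, §4] there is a knot with $P_0=t^{2a}+t^{2b}-t^{2a+2b}$. It is the fusion $L_{1234}$ of a link with $l_{13}=a$, $l_{24}=b$, all other linking numbers zero, and all other $L_J$ trivial. The first series of Theorem A is $-((1+u)^a-1)((1+u)^b-1)$. Its coefficients
$$f_2=-ab,\qquad f_3=-a\binom b2-b\binom a2$$
are divisible by $\gcd(a,b)$, and $\kappa(1234)=0$ exactly. In contrast, $S_L(1234)=\frac12ab(a+b-1)$ need not be an integer.

## 6. String links: proof of Theorem C

We draw string links with strands oriented upward and numbered from left to right. The base point is in front of the diagram, the meridians are taken at the bottom, and the longitudes are zero-framed. Then $\mu_\sigma(I)$ is the coefficient of $X_{i_1}\cdots X_{i_{n-1}}$ in the Magnus expansion of the $i_n$-th longitude [HL].

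The arc diagram $T=T(\sigma,I)$ is built in three steps.

1. Take a diagram of $\sigma$ in which every strand has writhe zero. Replace strand $i$ by one parallel copy for each $k$ with $i_k=i$, deleting the strand if there is no such $k$. Label the copies by these $k$, increasing from left to right. Call the result $\tilde\sigma$, and let $p(k)$ be the position of the strand labelled $k$.

2. Attach a braid $\beta$ below $\tilde\sigma$ and its inverse above. Read downward, $\beta$ first moves strand $1$ leftward to position $1$, passing under the strands it meets. It then moves strand $2$ to position $2$ in the same way, and so on.

3. Prolong each strand $k$ from its top end down to a point $b_k$ just to the right of its bottom end $a_k$. Use disjoint arcs that pass under everything they meet. The $n$-th arc runs down the right side of the diagram without crossings.

Let $\tilde x_k$ and $\tilde\lambda_k$ be the meridians and longitudes of $\tilde\sigma$. Define a unitriangular representation $\eta$ of $G(\tilde\sigma)$ by
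$$\eta(\tilde x_k)=1+E_{k,k+1}\quad(k<n),\qquad\eta(\tilde x_n)=1.$$
We compute $\eta(\tilde\lambda_n)_{1,n}$ in two ways.

*First computation.* There is a homomorphism $G(\sigma)\to G(\tilde\sigma)$ sending each Wirtinger generator to the product of the generators of its parallel copies, in decreasing order of label. Indeed, this product is the word read by a strand passing under those copies at a positive crossing, so the Wirtinger relations are preserved. The homomorphism sends the $i_n$-th longitude to $\tilde\lambda_n$.

Since $E_{k,k+1}E_{j,j+1}=0$ for $j<k$, the composite with $\eta$ sends the $i$-th meridian of $\sigma$ to
$$1+\sum_{k<n,\ i_k=i}E_{k,k+1}.$$
Under this substitution, the only monomial with a nonzero $(1,n)$ entry is $X_{i_1}\cdots X_{i_{n-1}}$, and that entry is $1$. Hence
$$\eta(\tilde\lambda_n)_{1,n}=\mu_\sigma(I).\tag{9}$$

*Second computation.* Each crossing added in steps 2 and 3 contributes one new generator and one relation defining it. So $G(T)=G(\tilde\sigma)$. Strand $n$ acquires no undercrossing, so $\lambda_n=\tilde\lambda_n$.

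Going upward through $\beta$, strand $k$ passes from left to right under the strands $j>k$ with $p(j)<p(k)$. These crossings are negative, and the overpassing generators are the $\tilde x_j$. So the initial meridians of $T$ are
$$x_k=g_k^{-1}\tilde x_kg_k,$$
where $g_k$ is the product of these $\tilde x_j$ in decreasing order of $p(j)$.

Let $k<n$. Since $g_k$ involves only indices greater than $k$, we have $\eta(g_k)^{-1}E_{k,k+1}=E_{k,k+1}$. For $j>k$, the entry $\eta(g_k)_{k+1,j}$ is $1$ if $\tilde x_{k+1},\dots,\tilde x_{j-1}$ all occur in $g_k$ in this order, and it is $0$ otherwise. This condition says exactly that $p$ is decreasing on $[k,j-1]$. Therefore $\eta(x_n)=1$ and
$$\eta(x_k)=1+\sum_{\substack{k<j\le n\\ p\text{ decreasing on }[k,j-1]}}E_{kj}\qquad(k<n).$$

Substitute these matrices into the Magnus expansion of $\lambda_n$ with respect to the $x_k$. This gives
$$\eta(\lambda_n)_{1,n}=\sum\mu_T(j_1\dots j_sn),$$
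summed over the sequences $1=j_1<\dots<j_s<j_{s+1}=n$ such that $p$ is decreasing on every interval $[j_h,j_{h+1}-1]$.

The condition means that every omitted index $k$ satisfies $p(k-1)>p(k)$. By the labelling in step 1, this is equivalent to $i_{k-1}>i_k$. So the omitted indices form an arbitrary subset of $\operatorname{Des}(I)$. Comparing with (9) proves Theorem C. ∎
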